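\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,mathrsfs,geometry}
\usepackage[colorlinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}

\newcommand{\on}{\operatorname}
\newcommand{\bbA}{\mathbb A}
\newcommand{\bbP}{\mathbb P}
\newcommand{\bbQ}{\mathbb Q}
\newcommand{\bbZ}{\mathbb Z}
\newcommand{\Gm}{\mathbb G_m}
\newcommand{\calF}{\mathcal F}
\newcommand{\calG}{\mathcal G}
\newcommand{\calK}{\mathcal K}
\newcommand{\calO}{\mathcal O}
\newcommand{\calW}{\mathcal W}
\newcommand{\calZ}{\mathcal Z}
\newcommand{\ucG}{\underline{\mathcal G}_0}
\newcommand{\ucS}{\underline{\mathcal S}_0}
\newcommand{\ucT}{\underline{\mathcal T}_0}
\newcommand{\Ql}{\bar{\mathbb Q}_\ell}
\newcommand{\Fl}{{\mathcal F\!\ell}}
\newcommand{\Gr}{\mathrm{Gr}}
\newcommand{\IC}{\mathrm{IC}}
\newcommand{\Res}{\on{Res}}
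\newcommand{\tr}{\on{tr}}
\newcommand{\dist}{\on{dist}}
\newcommand{\sss}{\mathrm{ss}}
\newcommand{\Ef}{E^\flat}
\newcommand{\bEf}{\breve E^\flat}
\newcommand{\sfS}{\mathsf S}
\newcommand{\la}{\lambda}
\newcommand{\ga}{\gamma}
\newcommand{\pot}[1]{[\![#1]\!]}
\newcommand{\rpot}[1]{(\!(#1)\!)}

\begin{document}

\title[A short proof of the test function conjecture]{A short proof of the test function conjecture\\ for local models of Weil-restricted groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Haines and Richarz proved that the semisimple trace of Frobenius on the nearby cycles of a parahoric local model of a Weil-restricted group is the central function predicted by the test function conjecture. We give a shorter proof. We compute the sums of the trace function over all semi-infinite orbits, and show that these sums determine the function through a unitriangular system with integer coefficients. Centrality and integrality come out as consequences, and no reduction to Levi subgroups, inner forms or tori is needed.
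\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The test function conjecture of Haines and Kottwitz \cite{Hai14} expresses the trace of Frobenius on the nearby cycles of a parahoric local model in terms of Satake parameters. After special cases in \cite{Ga01, HN02, PZ13}, Haines and Richarz proved it in \cite{HR21} for the local models of Pappas and Zhu \cite{PZ13}, and in \cite{HR20} for Levin's local models of Weil-restricted groups \cite{Lev16}. Ansch\"utz, Gleason, Louren\c{c}o and Richarz \cite[\S8]{AGLR} adapted the method to v-sheaf local models. This article gives a shorter proof of the Main Theorem of \cite{HR20}, in the same generality.

The proof in \cite{HR21, HR20} starts from the centrality of the trace function, which is obtained by fusion. A central function is determined by its constant term along a minimal Levi subgroup. The constant term is computed using Braden's theorem over a general base \cite{Ri19} and a description of the attractors in Beilinson--Drinfeld Grassmannians. One then passes from the Levi subgroup to its quasi-split inner form, and from there to a torus. Integrality is proved separately, using Bernstein functions.

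We keep the $\Gm$-actions introduced there, but none of these steps. The reason is that a function in the Hecke algebra, central or not, is determined by its sums over \emph{all} semi-infinite orbits, and that these sums can be read off directly from the generic fiber.

\subsection{Formulation of the main result}\label{formulation}
Let $K/F/\bbQ_p$ be finite extensions. Let $G_0$ be a connected reductive $K$-group with a tamely ramified splitting field, and put $G=\Res_{K/F}(G_0)$. Fix a parahoric $\calO_F$-model $\calG$ of $G$, and an arbitrary conjugacy class $\{\mu\}$ of geometric cocharacters of $G$, defined over a finite extension $E/F$. We write $E_0$ for the maximal unramified subextension of $E/F$, $k$ for its residue field, and $q=q_{E_0}$ for the cardinality of $k$. Fix a prime $\ell\neq p$, a square root $q^{1/2}\in\Ql$, and a lift $\Phi\in\Gamma_E=\on{Gal}(\bar F/E)$ of geometric Frobenius.

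The local model $X=M_{\{\mu\}}$ is a projective $\calO_E$-scheme, cf.~\S\ref{construction}. Its generic fiber is the Schubert variety of $\{\mu\}$ in the affine Grassmannian $\Gr_G$. We denote the dimension of this variety by $d$, its normalized intersection complex by $\IC=j_{!*}\Ql[d](d/2)$, and the nearby cycles by $\Psi(\IC)$. The special fiber lies in the partial affine flag variety $\Fl$ of a reductive group $G^\flat$ over $\Ef=k\rpot{u}$, and $\Fl(k)=G^\flat(\Ef)/J$ for a parahoric subgroup $J$. Put
\[
\tau^\sss(x)=(-1)^d\tr^\sss\big(\Phi\mid \Psi(\IC)_{\bar x}\big)\qquad\text{for }x\in X(k),
\]
and extend this function by zero to $\Fl(k)$.

As in \cite[\S4.3]{HR20}, the center $\calZ(G^\flat(\Ef),J)$ of the parahoric Hecke algebra is identified with $\calZ(G(E_0),\calG(\calO_{E_0}))$ through the Bernstein isomorphisms, cf.~\S\ref{prelim}. Let $V=V_{\{\mu\}}$ be the representation of ${}^LG_E=G^\vee\rtimes\Gamma_E$ which is irreducible of highest weight $\{\mu\}$ on $G^\vee$, and in which $\Gamma_E$ fixes a highest weight vector.

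\medskip
\noindent\textbf{Main Theorem} (Haines--Richarz \cite{HR20}).
{\it The function $\tau^\sss$ is central. It is equal to the element $z^\sss\in\calZ(G(E_0),\calG(\calO_{E_0}))$ whose eigenvalue on the $\calG(\calO_{E_0})$-fixed vectors of an irreducible smooth $\Ql$-representation $\pi$, whenever these are non-zero, is
\[
\tr\Big(s(\pi)\;\Big|\;\on{Ind}_{{}^LG_E}^{{}^LG_{E_0}}(V)^{1\rtimes I_{E_0}}\Big).
\]
Here $s(\pi)$ is the Satake parameter of \cite{Hai15}. Moreover, the values of $q^{d/2}\tau^\sss$ are integers which depend neither on $\ell$ nor on $q^{1/2}$.}
\medskip

For any lift $\ga\in\Gamma_E$ of geometric Frobenius, define $\tau^\ga$ like $\tau^\sss$, using the ordinary trace of $\ga$. We also obtain the finer statement of \cite[\S6.2]{HR20} for $\tau^\ga$, cf.~Theorem \ref{fixed_lift}.

\subsection{Other results}
The Main Theorem is deduced from two statements. We use notation which is made precise in \S\ref{levi} and \S\ref{dual}. Let $M$ be a minimal Levi subgroup of $G_{E_0}$ in good position. Let $W$ be the Iwahori--Weyl group of $G^\flat$, let $\Lambda\subset W$ be the subgroup of translations, and let $e\in\Fl(k)$ be the base point. A parabolic $E_0$-subgroup $P=MN$ with Levi factor $M$ has an analogue $P^\flat=M^\flat N^\flat$ in $G^\flat$. For a finitely supported function $f$ on $\Fl(k)$ and $x\in We$, put
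\[
\Sigma_Pf(x)=\sum_{y\in N^\flat(\Ef)x}f(y).
\]
The choice of $P$ also attaches to each $\nu\in\Lambda$ a sum of weight spaces $V_\nu\subset V$.

\medskip
\noindent\textbf{Theorem A.}
{\it For every such $P$, every $x\in We$ and every Frobenius lift $\ga$,}
\[
\Sigma_P\tau^\ga(x)=\begin{cases}\tr(q^\rho\rtimes\ga\mid V_\nu)&\text{if $x=\nu e$ with $\nu\in\Lambda$},\\ 0&\text{if $x\notin\Lambda e$}.\end{cases}
\]

This is a numerical form of results of Arkhipov and Bezrukavnikov \cite[Thm.~4]{AB09} and of Haines and Richarz \cite[Thms.~A, B]{HR21}, \cite[\S5]{HR20}. Our contribution is a direct proof. The one fact about nearby cycles that it needs, Proposition \ref{nearby}, follows from Richarz's theorem \cite{Ri19}, but for projective schemes we can prove it from scratch in under a page. The argument is a variant of the contraction lemma of Springer and Braden \cite{Sp84}, \cite[Lem.~6]{Br03}. It degenerates the graph of the action, a device which also appears in \cite{DG14} and \cite[\S IV.6]{FS21}. The remark that a group which is anisotropic modulo center contributes only one rational point, used in Lemma \ref{special}, is taken from \cite{HR21}.

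\medskip
\noindent\textbf{Theorem B.}
{\it Let $R$ be an abelian group, and let $f\colon\Fl(k)\to R$ be finitely supported and $J$-invariant. If $\Sigma_Pf(x)=0$ for all $P$ and all $x\in We$, then $f=0$.}
\medskip

This is a variant of the triangularity argument which shows that the Iwahori-fixed vectors in the universal unramified principal series form a free module of rank one, cf.~\cite[\S1.6]{HKP10}. Letting $P$ vary with $x$ makes all diagonal entries equal to $1$. Thus $R$ can be arbitrary, and the case $R=\Ql/\bbZ$ gives integrality.

\subsection{Overview}
In \S\ref{Gm_sec} we treat nearby cycles on projective schemes with a $\Gm$-action. In \S\ref{model_sec} we recall the construction of local models. Theorem A is proved in \S\ref{action_sec}. Theorem B and the Main Theorem are proved in \S\ref{test_sec}.

We take for granted the constructions which enter the statement: local models, the geometric Satake equivalence for $\Gr_G$, the Bernstein isomorphism and the Satake parameter. Beyond these we use basic facts about buildings, affine flag varieties and \'etale cohomology. They are stated where they are needed. No result of \cite{HR20, HR21, Ri19} is used, and no earlier result on the nearby cycles of local models.

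\subsection{Conventions}
We write $\calO=\calO_E$, and $\bar\calO$ for its integral closure in $\bar F$. A breve denotes the completed maximal unramified extension, so that $\bEf=\bar k\rpot u$. The inertia group $I_{E_0}=I_F$ is denoted by $I$, and so is the inertia group of $\Ef$. Every Frobenius lift in $\Gamma_E$ acts on $\Ql(-1/2)$ by $q^{1/2}$. Traces on complexes and on total cohomology are alternating traces. Haar measures give volume $1$ to the chosen parahoric subgroups.

\section{Actions of $\Gm$ on projective schemes}\label{Gm_sec}

Let $\calW=\bigoplus_n\calW_n$ be a finite free $\calO$-module, with $t\in\Gm$ acting by $t^n$ on $\calW_n$. In this section, $X$ is any $\Gm$-stable closed subscheme of the projective space $\bbP(\calW)$ of lines in $\calW$. Put $X_n=X\cap\bbP(\calW_n)$ and $X_{\geq n}=X\cap\bbP(\bigoplus_{i\geq n}\calW_i)$, and define $X_{>n}$ and $X_{<n}$ similarly. The fixed locus is $X^0=\coprod_nX_n$.

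We abbreviate $\lim_{t\to0}t\cdot x$ to $\lim x$. On $X_{\geq n}\setminus X_{>n}$, the map $x\mapsto\lim x\in X_n$ is the linear projection to $\bbP(\calW_n)$. Hence, for a connected component $C$ of $X_n$, the set
\[
C^+=\{x\in X\mid\lim x\in C\}
\]
is open and closed in $X_{\geq n}\setminus X_{>n}$. We call a complex of sheaves \emph{equivariant} if its pullbacks along the action map and the projection are isomorphic.

\begin{lem}\label{contraction}
Let $R$ be $\bar\calO$ or $\bar F$, and put $Z=(X_{\geq n})_R\subset U=(X\setminus X_{<n})_R$. For every equivariant $\calK\in D^+(U,\bbZ/\ell^m)$, the restriction $R\Gamma(U,\calK)\to R\Gamma(Z,\calK)$ is an isomorphism.
\end{lem}

\begin{proof}
Replacing $\calK$ by the extension by zero of $\calK|_{U\setminus Z}$, we may assume $\calK|_Z=0$, and we must show $R\Gamma(U,\calK)=0$. Let $Y\subset\bbA^1\times U\times X_R$ (products over $R$) be the schematic closure of the graph $\{(t,x,t^{-1}\cdot x)\mid t\in\Gm\}$. The projection $a\colon Y\to\bbA^1\times U$ is proper, and is an isomorphism over $\Gm\times U$.

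Choose homogeneous coordinates $x_i$ corresponding to a basis of $\calW$ with weights $n_i$. Every point $(t,x,y)$ of $Y$ satisfies
\[
y_ix_j=t^{\,n_j-n_i}x_iy_j\qquad\text{whenever } n_i<n\leq n_j.
\]
As $x\in U$, some $x_j$ with $n_j\geq n$ is non-zero. So $t=0$ forces $y_i=0$ whenever $n_i<n$, that is, $y\in Z$. Thus the third projection is a map $b\colon Y\to U$, and $b^*\calK$ vanishes over $t=0$.

By equivariance and proper base change, $Ra_*b^*\calK$ is isomorphic to the extension by zero of $\on{pr}_U^*\calK$ from $\Gm\times U$ to $\bbA^1\times U$. This gives a distinguished triangle
\[
R\Gamma(Y,b^*\calK)\to R\Gamma(\bbA^1\times U,\on{pr}_U^*\calK)\to R\Gamma(\{0\}\times U,\calK)\to.
\]
The second arrow is an isomorphism by homotopy invariance \cite[XV, 2.2]{SGA4}, so $R\Gamma(Y,b^*\calK)=0$. Since $b$ has the section $x\mapsto(1,x,x)$, the complex $R\Gamma(U,\calK)$ is a retract of $R\Gamma(Y,b^*\calK)$, and it vanishes too.
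\end{proof}

\begin{prop}\label{nearby}
Let $\calF\in D^b_c(X_E,\bbZ_\ell)$ be equivariant, and let $C$ be a connected component of $X^0$. There is a $\Gamma_E$-equivariant isomorphism
\[
H^*_c(C^+_{\bar k},\Psi\calF)\simeq H^*_c(C^+_{\bar F},\calF).
\]
\end{prop}

\begin{proof}
It suffices to give an isomorphism, functorial in $\calF$, for coefficients $\bbZ/\ell^m$. Let $\calK$ be the derived direct image of $\calF_{\bar F}$ under $X_{\bar F}\to X_{\bar\calO}$. It is equivariant by smooth base change, and its restriction to $X_{\bar k}$ is $\Psi\calF$ by definition. For $Y\subset X$ locally closed, let $\calK_Y$ be the extension by zero of $\calK|_{Y_{\bar\calO}}$. Proper base change and restriction to the generic fiber give a $\Gamma_E$-equivariant map
\[
r_Y\colon R\Gamma_c(Y_{\bar k},\Psi\calF)\simeq R\Gamma(X_{\bar\calO},\calK_Y)\longrightarrow R\Gamma_c(Y_{\bar F},\calF).
\]
For $Y=X_{\geq n}$, Lemma \ref{contraction} applied over $\bar\calO$ and over $\bar F$ identifies $r_Y$ with
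\[
R\Gamma\big((X\setminus X_{<n})_{\bar\calO},\calK\big)\longrightarrow R\Gamma\big((X\setminus X_{<n})_{\bar F},\calF\big).
\]
This is an isomorphism because $\calK$ is a direct image and $X\setminus X_{<n}$ is open. By excision, $r_Y$ is an isomorphism for $Y=X_{\geq n}\setminus X_{>n}$. If $C\subset X_n$, then $r_{C^+}$ is a direct summand of this isomorphism.
\end{proof}

\section{Local models for Weil-restricted groups}\label{model_sec}

\subsection{The construction}\label{construction}
We recall what we need from \cite[\S\S3, 4]{PZ13} and \cite[\S\S3, 4]{Lev16}, following the conventions of \cite[\S4]{HR20}. Let $K_0$ be the maximal unramified subextension of $K/F$. Fix a uniformizer $\varpi$ of $K$, with Eisenstein polynomial $Q\in\calO_{K_0}[u]$. The construction starts from a smooth affine $\calO_{K_0}[u]$-group $\ucG$ whose fiber at $u=\varpi\in K$ is $G_0$. It comes with subgroups $\ucS\subset\ucT$, which specialize to a maximal $\breve K$-split torus of $G_0$ and to its centralizer $T_0$. The group $\ucS$ is the base change of an $\calO_{K_0}$-torus. Over $\calO_{\breve F}[u]$, the group $\ucT$ is the fiberwise neutral component of the Galois invariants in
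\begin{equation}\label{torus_model}
\Res_{\calO_{\breve F}[v]/\calO_{\breve F}[u]}(T_H),\qquad v^r=u,
\end{equation}
where $T_H$ is the split form of $T_0$ and $r$ is prime to $p$.

For an $\calO$-algebra $R$, let $R\pot Q$ be the $Q$-adic completion of $(R\otimes_{\calO_F}\calO_{K_0})[u]$. Put
\[
L^+\calG(R)=\ucG(R\pot Q),\qquad L\calG(R)=\ucG(R\pot Q[1/Q]),\qquad\Gr_\calG=L\calG/L^+\calG.
\]
The generic fiber of $\Gr_\calG$ is $\Gr_{G,E}$. The special fiber is $\Fl$, the flag variety of a parahoric model $\calG^\flat$ of the tamely ramified group $G^\flat$, and $J=\calG^\flat(k\pot u)$. Both identifications respect the loop groups \cite[Props.~4.1.6, 4.1.8]{Lev16}. The local model $X$ is the closure of the Schubert variety in $\Gr_\calG$. It is $L^+\calG$-stable and projective over $\calO$ \cite[Def.~4.2.1, Thm.~4.2.11]{Lev16}.

\begin{lem}\label{linear}
i\textup{)} There are a finite free $\calO$-module $\calW$ with a linear $L^+\calG$-action and an equivariant closed immersion $X\to\bbP(\calW)$.\smallskip\\
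ii\textup{)} The functions $\tau^\ga$ and $\tau^\sss$ are $J$-invariant.
\end{lem}

\begin{proof}
Choose a closed embedding $\ucG\to\on{GL}_h$ \cite[Cor.~11.7]{PZ13}. It induces a monomorphism from $\Gr_\calG$ to the space of lattices of rank $h$. For $a\gg0$, this maps $X$ equivariantly to the Grassmannian of the finite free $\calO$-module $(Q^{-a}\calO\pot Q/Q^a\calO\pot Q)^h$. A proper monomorphism is a closed immersion, so the Pl\"ucker embedding gives i).

Since $\ucG$ is smooth, Hensel's lemma shows that $L^+\calG(\calO)\to L^+\calG(k)=J$ is surjective. An element of $L^+\calG(\calO)$ acts by an $\calO$-automorphism of $X$ which preserves $\IC$. This gives ii).
\end{proof}

\subsection{Tori and Levi subgroups}\label{levi}
The groups $\ucS\subset\ucT$ give rise to tori $S\subset T\subset G$ and $S^\flat\subset T^\flat\subset G^\flat$. Here $T=\Res_{K/F}(T_0)$ is the centralizer of $S$, and $S$ is a maximal $\breve F$-split torus, defined over $F$, whose apartment contains a Frobenius-stable alcove with the facet of $\calG$ in its closure. The analogous statements hold for $S^\flat$. The torus $\ucS$ identifies $X_*(S)$ with $X_*(S^\flat)$, compatibly with Frobenius and with the roots.

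Let $A\subset S_{E_0}$ and $A^\flat\subset S^\flat$ be the maximal split subtori over $E_0$ and $\Ef$. They are maximal split tori of $G_{E_0}$ and $G^\flat$, because the $\Phi$-fixed points of a $\Phi$-stable alcove form an alcove of the rational building \cite[5.1.14]{BT84}. Let $M$ and $M^\flat$ be their centralizers. A cocharacter $\chi\in X_*(A)=X_*(A^\flat)$ is \emph{regular} if no root of $A$ vanishes on it. The roots which are positive on a regular $\chi$ define parabolic subgroups $P=MN$ and $P^\flat=M^\flat N^\flat$. All rational parabolic subgroups with these Levi factors arise in this way.

Over $\breve F$, the whole construction is a product indexed by the $F$-embeddings $K_0\to\breve F$. In each factor, $X_*(T)$ is a sum of copies of $X_*(T_0)$ indexed by the embeddings $\psi\colon K\to\bar F$ which extend the given one, while $G^\flat$ has the root datum and the inertia action of $G_0$. Summing over $\psi$ gives a Frobenius-equivariant isomorphism $X_*(T)_I\simeq X_*(T^\flat)_I$. It induces $\pi_1(M)_I\simeq\pi_1(M^\flat)_I$, where $\pi_1$ denotes the quotient of the cocharacter lattice by the coroot lattice. It also matches the pairings with $2\rho_N$ and $2\rho_{N^\flat}$, the sums of the absolute roots in $N$ and $N^\flat$. For $\la\in X_*(T)$, we write $\bar\la\in X_*(T^\flat)_I$ and $[\la]\in\pi_1(M)_I$ for its images.

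Put $\breve M=M^\flat(\bEf)$. Let $\kappa\colon\breve M\to\pi_1(M)_I$ be the Kottwitz homomorphism, and indicate kernels of Kottwitz homomorphisms by a subscript $1$. By \cite[\S7]{Ko97},
\[
\Lambda:=(\pi_1(M)_I)^\Phi=M^\flat(\Ef)/M^\flat(\Ef)_1=M(E_0)/M(E_0)_1.
\]
The modulus characters of $P$ and of $P^\flat$ are both given on $\Lambda$ by
\begin{equation}\label{modulus}
\delta_P(\nu)=q^{-\langle2\rho_N,\nu\rangle}.
\end{equation}
The Iwahori--Weyl group is $W=\on{Norm}_{G^\flat}(A^\flat)(\Ef)/M^\flat(\Ef)_1$. It is the group of $\Phi$-invariants in its analogue $\breve W$ for $S^\flat$ over $\bEf$.

\subsection{The specialization map}
For $\la\in X_*(T)$, let $x_\la\in\Gr_G(\bar F)$ be the corresponding $T$-fixed point, and let $t^{\bar\la}\in T^\flat(\bEf)$ be an element with Kottwitz invariant $\bar\la$. The next lemma is \cite[Prop.~4.2.8]{Lev16}, which extends \cite[Lem.~9.8]{PZ13}. We recall the argument.

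\begin{lem}\label{specialize}
The point $x_\la$ extends to a point of $\Gr_\calG(\bar\calO)$ with reduction $t^{\bar\la}e$.
\end{lem}

\begin{proof}
We may work with one factor over $\breve F$. We construct an element $s\in\ucT(\bar\calO[u][1/Q])$ which represents the required point. By additivity, we may assume that $\la$ lies in the summand indexed by a single $\psi$. Choose $b\in\bar\calO$ with $b^r=\psi(\varpi)$. The specialization $v\mapsto b$ identifies $\la$ with a cocharacter of $T_H$. The group \eqref{torus_model} has connected fibers, so the norm maps it to $\ucT$. Since $v-b$ divides $Q$, we can put $s=\on{Nm}(\la(v-b))$.

Over $\bar F$, the cover $v^r=u$ is \'etale above the zeros of $Q$. The function $v-b$ has a simple zero at one point above $\psi(\varpi)$, and no other zero. So $s$ represents $x_\la$ in the generic fiber. Over $\bar k$ we have $s=\on{Nm}(\la(v))$, and this has Kottwitz invariant $\bar\la$ by \cite[\S7]{Ko97}.
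\end{proof}

\section{Actions of $\Gm$ on local models}\label{action_sec}

Fix a regular $\chi\in X_*(A)$, with parabolic subgroups $P$ and $P^\flat$. The constant loops in $\ucS$ turn $\chi$ into a homomorphism $\mathbb G_{m,\calO}\to L^+\calG$. On each fiber of $\Gr_\calG$, the resulting action is left multiplication by $\chi(t)$. By Lemma \ref{linear} i), the results of \S\ref{Gm_sec} apply to $X$. The complex $j_{!*}\bbZ_\ell[d]$ is equivariant, since intermediate extension commutes with smooth pullback. Thus Proposition \ref{nearby} holds for $\IC$.

\subsection{The special fiber}
We use the Iwasawa decompositions \cite[7.3.1]{BT72}
\begin{equation}\label{iwasawa}
\Fl(k)=N^\flat(\Ef)\,We,\qquad\Fl(\bar k)=N^\flat(\bEf)\,\breve M\,\breve We,
\end{equation}
and the following facts.
\begin{enumerate}
\item[(a)] The stabilizer in $\breve M$ of a point of $\breve We$ is a parahoric subgroup of $\breve M$, and so lies in $\breve M_1$. The stabilizer in $M^\flat(\Ef)$ of a point of $We$ is $M^\flat(\Ef)_1$ \cite[Lems.~4.1.1, 4.2.1]{HRo10}.
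\item[(b)] The partial affine flag varieties of $M^\flat$ over $\bar k$ are ind-projective, and $\kappa$ is locally constant on them \cite[Thm.~5.1, \S8]{PR08}.
\end{enumerate}

\begin{lem}\label{special}
Let $x\in We$, and put $D_x=\breve M_1x\subset\Fl(\bar k)$.\smallskip\\
i\textup{)} For $y\in\Fl(k)$, the conditions $y\in N^\flat(\Ef)x$, $\;\lim y=x$ and $\lim y\in D_x$ are equivalent.\smallskip\\
ii\textup{)} The set $D_x\cap X(\bar k)$ consists of the $\bar k$-points of an open and closed subscheme of $X^0_k$.\smallskip\\
iii\textup{)} For $\la\in X_*(T)$, one has $t^{\bar\la}e\in D_x$ if and only if $[\la]\in\Lambda$ and $x=[\la]e$.
\end{lem}

\begin{proof}
The points of $\breve M\breve We$ are $\Gm$-fixed, because $\chi$ is central in $M^\flat$ and the constant loops in $S^\flat$ fix $e$. For $n\in N^\flat(\bEf)$, the map $t\mapsto\chi(t)n\chi(t)^{-1}$ extends to $\bbA^1$ with value $1$ at $0$. Hence $\lim ny=y$ for every fixed point $y$. By \eqref{iwasawa}, the set of fixed points in $\Fl(\bar k)$ is therefore exactly $\breve M\breve We$, and the first two conditions in i) are equivalent. By (a) and Lang's theorem for the stabilizer of $x$, the rational points of $D_x$ form the set $M^\flat(\Ef)_1x=\{x\}$. This proves i).

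The set $\breve M\breve We$ is a finite union of $\breve M$-orbits, since the translations have finite index in $\breve W$. By (a), each orbit is the image of an injective morphism from a partial affine flag variety of $M^\flat$. The preimage of $X_{\bar k}$ under this morphism is closed, and it is bounded because $M^\flat$ is a closed subgroup of $G^\flat$. By (b), it is projective, and the fibers of $\kappa$ cut it into finitely many closed subsets. The images of these subsets are the intersections of $X(\bar k)$ with $\breve M_1$-orbits. So the $\breve M_1$-orbits cut $X^0_{\bar k}$ into finitely many disjoint closed subsets, which are then also open. As $D_x$ is $\Phi$-stable, ii) follows.

If $[\la]\in\Lambda$, then $t^{\bar\la}e$ and $[\la]e$ lie in the same $\breve M_1$-orbit. Since $x$ is the only rational point of $D_x$, this proves iii) for such $\la$. It remains to see that $t^{\bar\la}e\in D_x$ implies $[\la]\in\Lambda$. In that case $x=me$ for some $m\in\breve M$ with $\kappa(m)=[\la]$. As $x$ is rational, $m^{-1}\Phi(m)$ fixes $e$, and so lies in $\breve M_1$ by (a). Thus $[\la]$ is fixed by $\Phi$.
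\end{proof}

\subsection{The generic fiber}\label{dual}
Choose a Borel subgroup $B$ of $G_{\bar F}$ with $T_{\bar F}\subset B\subset P_{\bar F}$. It identifies $X_*(T)$ with the character group of the pinned maximal torus $T^\vee\subset G^\vee$. The two actions of $\Gamma_{E_0}$ on this group differ by elements of the absolute Weyl group of $M$, because $P$ is defined over $E_0$. So they agree on $\pi_1(M)=X^*(Z(M^\vee))$. Let $2\rho$ be the sum of the roots in $B$, viewed as a Galois-invariant cocharacter of $T^\vee$, and put $q^\rho=(2\rho)(q^{1/2})$. Denote the weight spaces of $V$ by $V(\la)$, and put
\[
V_\nu=\bigoplus_{[\la]=\nu}V(\la)\qquad\text{for }\nu\in\pi_1(M)_I.
\]
Every Frobenius lift $\ga\in\Gamma_E$ maps $V_\nu$ to $V_{\Phi(\nu)}$.

Let $\sfS_\la\subset\Gr_{G,\bar F}$ be the orbit of $x_\la$ under the loop group of the unipotent radical of $B$. We use the geometric Satake equivalence in the following form; see \cite[\S\S3, 7]{MV07} and \cite[\S5.3]{Zhu17}, and for the Galois action \cite{RZ15} and \cite[\S5.5]{Zhu17}.
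\begin{enumerate}
\item[(c)] The $\sfS_\la$ stratify $\Gr_{G,\bar F}$, and $\bar\sfS_\la\setminus\sfS_\la$ is a union of strata $\sfS_{\la'}$ with $\langle2\rho,\la'\rangle\leq\langle2\rho,\la\rangle-2$. The point $x_\la$ lies in the closure of every $T$-orbit in $\sfS_\la$.
\item[(d)] One has $\bigoplus_iH^i(X_{\bar F},\IC)(i/2)=V$ as representations of ${}^LG_E$. Only degrees $i\geq-d$ with $i\equiv d\bmod 2$ occur.
\item[(e)] The group $H^i_c(\sfS_\la,\IC)$ vanishes unless $i=\langle2\rho,\la\rangle$. In that degree it equals $H^i(\bar\sfS_\la,\IC)$, and restriction from $H^i(X_{\bar F},\IC)$ to this group is the projection onto the weight space $V(\la)$.
\end{enumerate}
In particular, a Frobenius lift $\ga$ acts on the untwisted cohomology $H^*(X_{\bar F},\IC)=V$ by $q^\rho\rtimes\ga$.

\begin{lem}\label{generic}
Let $C$ be a connected component of $X^0$. The subspace $V_C=\bigoplus_{x_\la\in C(\bar F)}V(\la)$ is $\Gamma_E$-stable, and for every Frobenius lift $\ga$,
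\[
(-1)^d\tr\big(\ga\mid H^*_c(C^+_{\bar F},\IC)\big)=\tr(q^\rho\rtimes\ga\mid V_C).
\]
\end{lem}

\begin{proof}
A point $y\in\sfS_\la\cap X_{\bar F}$ has the form $nn'x_\la$, where $n$ is a loop in $N$ and $n'$ is a loop in the unipotent radical of $B\cap M$. Then $\lim y=n'x_\la$ lies in $\sfS_\la$. The torus $T$ preserves $X^0_{\bar F}$, so by (c) the points $\lim y$ and $x_\la$ lie in the same connected component of $X^0_{\bar F}$. Thus $C^+_{\bar F}$ is the union of the $\sfS_\la\cap X_{\bar F}$ with $x_\la\in C(\bar F)$.

Let $Z\subset X$ be a closed subscheme such that $Z_{\bar F}$ is a union of strata $\sfS_\la\cap X_{\bar F}$, and put $V_Z=\bigoplus_{x_\la\in Z(\bar F)}V(\la)$. If $x_\la\in Z(\bar F)$ and $i=\langle2\rho,\la\rangle$, then (c) and (e) give $H^i(\bar\sfS_\la,\IC)=H^i(\bar\sfS_\la\cap Z_{\bar F},\IC)$. Hence the projection $V\to V_Z$ factors as
\[
V=H^*(X_{\bar F},\IC)\longrightarrow H^*(Z_{\bar F},\IC)\longrightarrow V_Z.
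\]
By excision and (e), the middle term has dimension at most $\dim V_Z$. So the second arrow, being surjective, is bijective. The first arrow is $\Gamma_E$-equivariant, and $\Gamma_E$ permutes the weight spaces. It follows that $V_Z$ is $\Gamma_E$-stable, and that
\[
(-1)^d\tr\big(\ga\mid H^*(Z_{\bar F},\IC)\big)=\tr(q^\rho\rtimes\ga\mid V_Z).
\]
If $C\subset X_n$, the first paragraph allows us to apply this to $Z=X_{>n}\cup C^+$ and to $Z=X_{>n}$. Subtracting gives the lemma.
\end{proof}

\subsection{Proof of Theorem A}
The scheme $X^0$ is proper over the complete local ring $\calO$, so each of its connected components has a connected special fiber. By Lemma \ref{special} ii), there are distinct components $C_1,\dots,C_h$ of $X^0$ (possibly none) with $D_x\cap X(\bar k)=\coprod_iC_i(\bar k)$. By Lemma \ref{special} i),
\[
N^\flat(\Ef)x\cap X(k)=\coprod_iC_i^+(k).
\]
The lift $\ga$ makes $\Psi(\IC)$ a complex of Weil sheaves. The Grothendieck--Lefschetz trace formula, Proposition \ref{nearby} and Lemma \ref{generic} give
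\[
\Sigma_P\tau^\ga(x)=(-1)^d\sum_i\tr\big(\ga\mid H^*_c(C^+_{i,\bar k},\Psi(\IC))\big)=\tr\Big(q^\rho\rtimes\ga\;\Big|\;\bigoplus_iV_{C_i}\Big).
\]
Let $\la$ be a weight of $V$, so that $x_\la\in X^0(\bar F)$. The point $x_\la$ and its specialization lie in the same component of $X^0$. By Lemma \ref{specialize}, $x_\la$ therefore lies in one of the $C_i$ if and only if $t^{\bar\la}e\in D_x$. By Lemma \ref{special} iii), the space $\bigoplus_iV_{C_i}$ is $V_\nu$ if $x=\nu e$, and it is zero if $x\notin\Lambda e$. \qed

\section{Test functions for Weil-restricted local models}\label{test_sec}

\subsection{Preliminaries}\label{prelim}
For a character $\xi\colon\Lambda\to\Ql^\times$, let $i_P(\xi)$ be the space of smooth functions $\varphi$ on $G^\flat(\Ef)$ with
\[
\varphi(nmg)=\delta_P^{1/2}(m)\,\xi(m)\,\varphi(g)\qquad\text{for }n\in N^\flat(\Ef),\ m\in M^\flat(\Ef).
\]
The group acts by right translation. Let $W_0$ be the finite relative Weyl group. The Bernstein isomorphism \cite[Thm.~11.10.1]{Hai14} is an isomorphism
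\[
\calZ(G^\flat(\Ef),J)\simeq\Ql[\Lambda]^{W_0},\qquad z\mapsto\sum_\nu c_\nu(z)\,\nu,
\]
such that $z$ acts on $i_P(\xi)^J$ by $\sum_\nu c_\nu(z)\xi(\nu)$ for all $P$ and $\xi$. The same holds for $\calZ(G(E_0),\calG(\calO_{E_0}))$, with the same $\Lambda$ and $W_0$. This is the identification of centers used in the Main Theorem.

We recall the definition of the Satake parameter \cite[\S\S8, 9]{Hai15}. An irreducible smooth representation $\pi$ of $G(E_0)$ with non-zero $\calG(\calO_{E_0})$-fixed vectors is a subquotient of the principal series attached to some $\xi$. Lift $\xi$ to an element of $Z(M^\vee)^I=\on{Hom}(\pi_1(M)_I,\Ql^\times)$. The parameter $s^\ga(\pi)$ relative to a Frobenius lift $\ga$ is the $(G^\vee)^I$-conjugacy class of
\[
\delta_{B^*}^{-1/2}\,\delta_P^{1/2}\,\xi\rtimes\ga\;=\;q^{\rho}\,q^{-\rho_N}\,\xi\rtimes\ga.
\]
Here $B^*$ is a Borel subgroup of the quasi-split inner form, the modulus characters are viewed in $T^\vee$, and $q^{-\rho_N}=(2\rho_N)(q^{-1/2})$. The class depends only on the $W_0$-orbit of $\xi$ and not on $P$, and $s(\pi)=s^\Phi(\pi)$.

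Let $z^\ga$ be the central function with eigenvalues $\tr(s^\ga(\pi)\mid V)$. The element $\ga$ permutes the spaces $V_\nu$, so only those with $\nu\in\Lambda$ contribute to the trace. On such a space $q^{-\rho_N}\xi$ acts by $\delta_P^{1/2}(\nu)\xi(\nu)$, cf.~\eqref{modulus}. Thus
\begin{equation}\label{coefficients}
c_\nu(z^\ga)=\delta_P^{1/2}(\nu)\,\tr(q^\rho\rtimes\ga\mid V_\nu).
\end{equation}

\subsection{Statement of theorem}

\begin{thm}\label{fixed_lift}
For every Frobenius lift $\ga\in\Gamma_E$, one has $\tau^\ga=z^\ga$ as functions on $\Fl(k)$.
\end{thm}

This implies $\tau^\sss=z^\sss$ by the averaging argument of \cite[\S8]{HR20}, which runs as follows. The cohomology groups of a stalk of $\Psi(\IC)$ at a rational point have $\Gamma_E$-stable filtrations on whose graded pieces $I_E$ acts through a finite quotient. The semisimple trace is the trace of $\Phi$ on the $I_E$-invariants of these pieces. So $\tau^\sss$ is the average of $\tau^\ga$ over $\ga\in\Phi I_E$. Likewise, the average of the $z^\ga$ has the eigenvalues $\tr(s(\pi)\mid V^{I_E})$. Finally, $\Gamma_{E_0}=\Gamma_EI$ and $\Gamma_E\cap I=I_E$, because $E/E_0$ is totally ramified. Hence evaluation at $1$ is an isomorphism
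\[
\on{Ind}_{{}^LG_E}^{{}^LG_{E_0}}(V)^{1\rtimes I}\simeq V^{I_E}
\]
of $(G^\vee)^I\rtimes\Gamma_E$-modules, and the average of the $z^\ga$ is $z^\sss$.

\subsection{Proof of Theorem B}
Let $\mathscr B$ be the reduced building of $G^\flat$ over $\Ef$, with an invariant metric, and let $\mathscr A$ be the apartment of $A^\flat$. Any two points of $\mathscr B$ are joined by a unique geodesic. The parahoric subgroup of a point is its stabilizer in $G^\flat(\Ef)_1$ \cite[Prop.~3, Rem.~9]{HRa08}.

Fix a point $v\in\mathscr A$ in the facet of $J$, and put $v_y=gv$ for $y=ge\in\Fl(k)$. Choose an alcove of $\mathscr A$ with $v$ in its closure. In this alcove choose a point $o$ such that no root vanishes on any of the countably many vectors $v_x-o$ with $x\in We$. The Iwahori subgroup $J_0\subset J$ of the alcove fixes $o$, and $\Fl(k)=J_0We$ by the Bruhat decomposition.

Suppose $f\neq0$. The function $y\mapsto\dist(o,v_y)$ is $J_0$-invariant, so its maximum on the support of $f$ is attained at a point $x\in We$. If there are no roots, then $\Sigma_Pf(x)=f(x)\neq0$, a contradiction. Otherwise, the ray from $o$ through $v_x$ points into an open Weyl chamber. Let $P^\flat$ be the parabolic subgroup which stabilizes this chamber at infinity. Each element of $N^\flat(\Ef)$ is a product of root group elements, and so fixes all points far enough along the ray.

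Let $n\in N^\flat(\Ef)$ be such that $f(nx)\neq0$. Choose a point $c$ on the ray, beyond $v_x$, which is fixed by $n$. Then $\dist(nv_x,c)=\dist(v_x,c)$, and the choice of $x$ gives
\[
\dist(o,c)\leq\dist(o,nv_x)+\dist(nv_x,c)\leq\dist(o,v_x)+\dist(v_x,c)=\dist(o,c).
\]
So $nv_x$ lies on the geodesic from $o$ to $c$, at the same distance from $c$ as $v_x$. Hence $nv_x=v_x$. As $N^\flat(\Ef)\subset G^\flat(\Ef)_1$, the element $n$ lies in the parahoric subgroup of $v_x$, which is the stabilizer of $x$. Therefore $\Sigma_Pf(x)=f(x)\neq0$, again a contradiction. \qed

\subsection{Proof of Theorem \ref{fixed_lift}}
The function $\tau^\ga-z^\ga$ has finite support, and it is $J$-invariant by Lemma \ref{linear} ii). By Theorem B, it suffices to show that $\Sigma_Pz^\ga(x)$ is given by the formula in Theorem A.

Fix $P$, $x\in We$ and a character $\xi$ of $\Lambda$. By (a) and Lemma \ref{special} i), the orbit $P^\flat(\Ef)x$ is the disjoint union of the sets $N^\flat(\Ef)\nu x$ for $\nu\in\Lambda$, and it contains $e$ only if $x\in\Lambda e$. Let $\varphi\in i_P(\xi)^J$ be the function on $\Fl(k)$ which equals $\delta_P^{1/2}(\nu)\xi(\nu)$ on $N^\flat(\Ef)\nu x$ and vanishes outside this orbit. Evaluating $z^\ga\cdot\varphi$ at $e$ gives
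\[
\sum_{\nu\in\Lambda}\delta_P^{1/2}(\nu)\,\xi(\nu)\,\Sigma_Pz^\ga(\nu x)\;=\sum_{y\in\Fl(k)}z^\ga(y)\varphi(y)\;=\;\varphi(e)\sum_{\nu\in\Lambda}c_\nu(z^\ga)\,\xi(\nu).
\]
This holds for every $\xi$, so we may compare the coefficients of $\xi(\nu)$. If $x\notin\Lambda e$, then $\varphi(e)=0$, and we get $\Sigma_Pz^\ga(x)=0$. If $x=e$, then $\varphi(e)=1$, and \eqref{coefficients} gives $\Sigma_Pz^\ga(\nu e)=\tr(q^\rho\rtimes\ga\mid V_\nu)$ for all $\nu\in\Lambda$. \qed

\subsection{Values of test functions}
It remains to prove the last assertion of the Main Theorem. Put $f=q^{d/2}\tau^\sss$. For $\nu\in\Lambda$, let $V_{\nu,i}\subset V_\nu$ be the sum of the weight spaces with $\langle2\rho,\la\rangle=i$. It is $\Gamma_E$-stable. Averaging Theorem A over $\ga$ gives $\Sigma_Pf(x)=0$ for $x\notin\Lambda e$, and
\[
\Sigma_Pf(\nu e)=\sum_iq^{(d+i)/2}\,\tr\big(\Phi\mid V_{\nu,i}^{I_E}\big).
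\]
By (d), the exponents $(d+i)/2$ which occur are non-negative integers. The pinned group $G^\vee$ and its highest weight representation are defined over $\bbQ$. So are the weight decomposition and the action of $\Gamma_E$, which factors through a finite group. Each trace on the right is thus the trace of an automorphism of finite order of a $\bbQ$-vector space, and neither the space nor the automorphism depends on $\ell$ or $q^{1/2}$. Hence all the sums $\Sigma_Pf(x)$ are integers independent of these choices.

Theorem B with $R=\Ql/\bbZ$ now shows that $f$ takes values in $\bbZ$. If $f'$ is the function obtained from another choice of $\ell$ and $q^{1/2}$, then Theorem B with $R=\bbZ$ shows that $f-f'=0$. This completes the proof of the Main Theorem. \qed

\end{document}
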